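\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Fourier Series and the Funk Transform]{Fourier Series and the Funk Transform on Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klein, Thorbergsson and Verh\'oczki showed that integration over the shortest closed geodesics is injective on every irreducible simply connected compact symmetric space other than a sphere. We prove this by a Fourier expansion along the geodesics and one integration by parts. Simple connectivity is not needed. The same computation gives their support theorem in rank one.
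\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an irreducible symmetric space of compact type, simply connected or not. The {\it Funk transform} of a smooth function $f$ on $M$ is the function
$$
\hat f(\gamma)=\int_\gamma f\,ds
$$
on the set $\Xi$ of closed geodesics of minimal length in $M$.

We give a short proof of the first theorem below and then localize it to obtain the second. For simply connected $M$, both are due to Klein, Thorbergsson and Verh\'oczki \cite{KTV}.

\begin{theorem}\label{main}
If $M$ is not a sphere and $f\in C^\infty(M)$ satisfies $\hat f=0$, then $f=0$.
\end{theorem}

\begin{theorem}\label{support}
Let $M$ be simply connected, of rank one, and not a sphere, and let $0<r<\operatorname{diam}M$. If $f\in C^\infty(M)$ and $\hat f$ vanishes on all geodesics in $\Xi$ that avoid the closed ball $\bar B_r(p)$, then $f$ is supported in $\bar B_r(p)$.
\end{theorem}

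On a sphere, the kernel of the transform consists of the odd functions by Funk's theorem \cite{Fu}. Before \cite{KTV}, injectivity had been established by Helgason for the projective spaces, and by Grinberg for the compact groups, the complex and quaternionic Grassmannians and $\SU(n)/\SO(n)$; see the introduction of \cite{KTV}. For functions with small support, Helgason \cite{He3} found an inversion formula.

The proof in \cite{KTV} is the only one we know that covers all simply connected spaces. It applies Funk's theorem on Helgason's totally geodesic spheres \cite{He1}. It then uses the structure theory of midpoint loci to bound their dimension from below, and places these loci in a level hypersurface of $f$ provided by Sard's theorem.

We use none of these results. Our proof of Theorem \ref{main} assumes only the restricted root decomposition. Up to a constant, $\hat f$ is the zeroth Fourier coefficient of $f$ along the geodesics, and identity \eqref{energy} shows that the vanishing of each coefficient forces that of the next. Funk's theorem comes out as the case $M=\mathbb{R}P^n$.

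Comparing the norms of raising and lowering operators on Fourier modes is a method of Guillemin and Kazhdan \cite{GK}. They expand along the fibres of the circle bundle of a negatively curved surface, whereas we expand along the geodesics. Relation \eqref{ladder} is the analogue of a relation between the weight components of a spherical vector, which Grinberg and Jackson \cite[Section 4]{GJ} use to study integration over maximal flat tori. A proof of Funk's theorem on $S^2$ in a related, complex analytic spirit is given in \cite{BEGM}.

\section{Shortest Closed Geodesics}\label{sec:geodesics}

Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $o$. Let $\theta$ be the involution given by the symmetry at $o$, and let $\fg=\fk+\fp$ be its eigenspace decomposition. It is convenient to compute in the dual real form $\fg'=\fk+i\fp$ of $\fg_{\mathbb C}$. For $X,Y\in\fg'$ put
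$$
X^*=-\theta X,\qquad \ip{X}{Y}=\tr(\ad X\ad Y^*).
$$
This is an inner product on $\fg'$. We scale the metric of $M$ so that, for $x\in i\fp$, the geodesic $t\mapsto\exp(itx)\,o$ has speed $|x|$. It has $\pi$ as a period exactly when $\exp(i\pi x)\in K$. Let $H$ be a nonzero vector of least norm with this property. Then
$$
\gamma(t)=\exp(itH)\,o,\qquad 0\le t\le\pi,
$$
belongs to $\Xi$, and so do its translates $g\gamma$, $g\in G$.

Choose a maximal abelian subspace $\fa$ of $i\fp$ containing $H$. We view the restricted roots $\alpha$ as vectors in $\fa$, with root spaces
$$
\fg'_\alpha=\{\,X\in\fg'\mid [x,X]=\ip{\alpha}{x}X\ \text{for all}\ x\in\fa\,\}
$$
of dimension $m_\alpha$. We need the following textbook facts; see \cite[Chapters V--VII]{He2} and \cite[Chapter VI]{Kn}. The algebra $\fg'$ is the direct sum of the root spaces and the centralizer of $\fa$. If $X\in\fg'_\alpha$, then
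\begin{equation}\label{bracket}
X^*\in\fg'_{-\alpha}\qquad\text{and}\qquad [X,X^*]=|X|^2\alpha .
\end{equation}
The roots span $\fa$. As $M$ is irreducible, they do not split into two nonempty mutually orthogonal sets. If $\pm\alpha$ are the only roots, then $M$ has constant curvature $|\alpha|^2$.

\begin{proposition}\label{sum}
If $M$ is not a sphere, there are $X_1,\dots,X_m\in\fg'$ with
$$
[H,X_j]=X_j\qquad\text{and}\qquad \sum_{j=1}^m\,[X_j,X_j^*]=H .
$$
\end{proposition}

\begin{proof}
The involution $\theta$ both fixes and inverts $\exp(i\pi H)\in K$. Hence $\exp(2\pi iH)$ is the identity, and all the numbers $\ip{\alpha}{H}$ are integers.

(1) {\it If $\ip{\alpha}{H}\ge2$, then $H$ equals $\alpha^\vee=2\alpha/|\alpha|^2$.}
By \eqref{bracket} there is $Y\in\fg'_\alpha$ such that $(\alpha^\vee,Y,Y^*)$ is a standard $\mathfrak{sl}_2$-triple. The elements $i\alpha^\vee$, $Y-Y^*$, $i(Y+Y^*)$ span a copy of $\mathfrak{su}(2)$ in $\fg$, which gives a homomorphism $\SU(2)\to G$. In $\SU(2)$, both
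$\pi\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$ and
$\pi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
exponentiate to $-I$. Therefore $\exp(i\pi\alpha^\vee)=\exp(\pi(Y-Y^*))$ lies in $K$, and so does $\exp(i\pi(H-\alpha^\vee))$. Since
$$
|H-\alpha^\vee|^2=|H|^2-(\ip{\alpha}{H}-1)\,|\alpha^\vee|^2<|H|^2,
$$
the minimality of $H$ gives $H=\alpha^\vee$.

(2) {\it Some root $\beta$ has $\ip{\beta}{H}=1$.}
Otherwise, by (1), every root $\alpha$ is orthogonal to $H$ or has $\alpha^\vee=\pm H$. By irreducibility, the only roots are then $\pm\alpha$ with $\alpha^\vee=H$. Thus $M$ is covered by a sphere of radius $1/|\alpha|=|H|/2$. A proper quotient of this sphere would have a geodesic loop at $o$ of length at most $\pi|H|/2$, contrary to the minimality of $H$. So $M$ is a sphere, which we have excluded.

(3) Let $\sigma=\sum_{\ip{\beta}{H}=1}m_\beta\beta$. For $x\in\fa$ we have
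$\ip{H}{x}=\tr(\ad H\ad x)=\sum_\alpha m_\alpha\ip{\alpha}{H}\ip{\alpha}{x}$. Together with (1), this gives
$$
H=\sum_\alpha m_\alpha\ip{\alpha}{H}\,\alpha\ \in\ 2\sigma+\mathbb{R}H .
$$
Hence $\sigma=cH$, and $c>0$ because $\ip{\sigma}{H}>0$ by (2). For each root $\beta$ with $\ip{\beta}{H}=1$, take $m_\beta$ vectors of length $c^{-1/2}$ in $\fg'_\beta$. By \eqref{bracket}, these serve as the $X_j$.
\end{proof}

\begin{remark}
For simply connected $M$, the proof becomes shorter still if one quotes, as in \cite{KTV}, that $H$ can be taken to be $\delta^\vee$ for a longest root $\delta$; see \cite[Chapter VII, \S11]{He2}. Unless $M$ is a sphere, some root $\beta\ne\delta$ makes an acute angle with $\delta$. Then $\beta$ and $\delta-\beta$ are roots whose inner product with $H$ is one. Their sum is a positive multiple of $H$, so two vectors $X_1\in\fg'_\beta$ and $X_2\in\fg'_{\delta-\beta}$ suffice.
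\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\fg$ act on $C^\infty(G)$ by left invariant vector fields, and extend the action complex linearly. The elements of $\fg$ are skew-symmetric in $L^2(G)$, so the formal adjoint of $X\in\fg'$ is $X^*$.

Let $f\in C^\infty(M)$, which we may assume to be real. Expand
$$
u(g,t)=f(g\gamma(t))=\sum_{n\in\mathbb{Z}}f_n(g)\,e^{2int}.
$$
The coefficients $f_n$ are smooth functions on $G$ with $f_{-n}=\overline{f_n}$, and $f_0(g)=\hat f(g\gamma)/(\pi|H|)$. Differentiating $u(g\exp(isH),t)=u(g,t+s)$ at $s=0$ gives
\begin{equation}\label{weight}
Hf_n=2nf_n .
\end{equation}

Let $X\in\fg'$ satisfy $[H,X]=X$, so that $[H,X^*]=-X^*$. Since $X-X^*$ lies in $\fk$, its conjugate
$$
\Ad(\exp itH)(X-X^*)=e^{it}X-e^{-it}X^*
$$
lies in the isotropy algebra of $\gamma(t)$ and therefore annihilates $u(\cdot,t)$. Thus $X^*u=e^{2it}Xu$, that is,
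\begin{equation}\label{ladder}
X^*f_n=Xf_{n-1}.
\end{equation}

Now take the inner product of \eqref{weight} with $f_n$ in $L^2(G)$. Substitute $H=\sum_j(X_jX_j^*-X_j^*X_j)$ from Proposition \ref{sum}, integrate by parts, and apply \eqref{ladder}. The result is
\begin{equation}\label{energy}
2n\,\|f_n\|^2+\sum_{j=1}^m\|X_jf_n\|^2=\sum_{j=1}^m\|X_jf_{n-1}\|^2 .
\end{equation}
So for $n\ge1$, $f_{n-1}=0$ implies $f_n=0$. If $\hat f=0$, then $f_0=0$. Hence all $f_n$ vanish, and $f=0$. \qed

\begin{remark}
On a sphere, the nonzero eigenvalues of $\ad H$ are $\pm2$. The analogue of \eqref{ladder} then links $f_n$ to $f_{n-2}$, and the induction reaches only the even coefficients. This is why the odd functions are lost.
\end{remark}

\begin{remark}
The proof also gives a stability estimate. Normalize the invariant measures on $G$ and $M$ to have mass one. Summing \eqref{energy} over $n\ge1$ and using Parseval's formula, we get for real $f$
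$$
\|f\|_{L^2(M)}^2=\|f_0\|^2+2\sum_{n\ge1}\|f_n\|^2\le\|f_0\|^2+\sum_{j=1}^m\|X_jf_0\|^2 .
$$
The right hand side involves only $\hat f$ and its first derivatives.
\end{remark}

\section{Proof of Theorem \ref{support}}

Here $M$ is a projective space of dimension at least two over $\mathbb{C}$ or $\mathbb{H}$, or the octonion plane. We use the following standard properties of these spaces; for their geometry see \cite[Chapter 3]{Be}. The roots are $\pm\beta$ and $\pm2\beta$, and $[\fg'_\beta,\fg'_\beta]=\fg'_{2\beta}$. The projective line $P$ containing $\gamma$ is totally geodesic, and $T_oP$ is spanned by $iH$ and the vectors $i(Y+Y^*)$ with $Y\in\fg'_{2\beta}$. There is a point $z$ at distance $D=\operatorname{diam}M$ from every point of $P$, namely the pole of a hyperplane containing $P$. Finally, $G$ is transitive on ordered pairs of points at any given distance.

By Section \ref{sec:geodesics}, the eigenvalues of $\ad H$ are integers and include $1$, so we may assume $\ip{\beta}{H}=1$. Choose $X,X'\in\fg'_\beta$ such that $Y=[X,X']$ satisfies $[Y,Y^*]=H$. Let $L\subset G$ be the image of the homomorphism from $\SU(2)$ defined by $(H,Y,Y^*)$, as in step (1) of Proposition \ref{sum}. Then $\gamma\subset Lo\subset P$. The set
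$$
\Omega=\{\,g\in G\mid gLo\cap\bar B_r(p)=\emptyset\,\}
$$
is open and is a union of cosets $gL$.

We again take $f$ real and keep the notation of Section \ref{sec:main}. By hypothesis, $f_0=0$ on $\Omega$. Suppose that $n\ge1$ and $f_{n-1}=0$ on $\Omega$. By \eqref{ladder}, the vector fields $X^*$ and $(X')^*$ annihilate $f_n$ on $\Omega$. So does $Y^*=[(X')^*,X^*]$. For $g\in\Omega$, integration by parts over the compact coset $gL$ now turns \eqref{weight} into
$$
2n\,\|f_n\|_{L^2(gL)}^2+\|Yf_n\|_{L^2(gL)}^2=\|Y^*f_n\|_{L^2(gL)}^2=0 .
$$
Hence all $f_n$ vanish on $\Omega$, and $f(go)=0$ for every $g\in\Omega$.

It remains to write each point $q$ with $s=d(p,q)>r$ as $go$ with $g\in\Omega$. We use the triangle inequality as in the proof of \cite[Proposition 4.1]{KTV}. Let $p'$ be the point at distance $s$ from $o$ on a minimizing geodesic from $o$ to $z$. Every $y\in P$ satisfies
$$
d(p',y)\ge d(z,y)-d(z,p')=D-(D-s)=s>r .
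$$
Choose $g\in G$ with $go=q$ and $gp'=p$. Then $gP$ avoids $\bar B_r(p)$, so $g\in\Omega$ and $f(q)=0$. \qed

\end{document}
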